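\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Pof}{\operatorname{P}}
\newcommand{\roth}{[\w]^{\w}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sgw}{\sone(\Gamma,\Omega)}
\newcommand{\sbgg}{\sone(\Gamma_{\mathrm{Bor}},\Gamma_{\mathrm{Bor}})}
\newcommand{\Omctbl}{\Omega_{\mathrm{ctbl}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{mainthm}{Theorem 2.2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

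\title{Scales, products and $\sgw$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54D20; Secondary: 03E17}
\keywords{scales, products, Scheepers diagram, Michael topology, $\gamma$-sets}

\begin{document}

\begin{abstract}
Pawlikowski, Szewczak and Zdomskyy proved that, for regular $\kappa\le\fd$, the
product of a finite power of a $\kappa$-fin-unbounded scale set with a set
satisfying $\sbgg$ satisfies $\sgw$, even in the Michael topology.
This answered a question of Bartoszy\'nski and Tsaban about $\fb$-scale sets.
We give a short direct proof of the full theorem.
The only result on covering properties that it quotes is the characterization of
$\sbgg$ by bounded Borel images.
Changing one lemma gives their product theorem for $\gamma$-sets as well.
\end{abstract}

\maketitle

\section{Introduction}

Consider a cover $\cU$ of a topological space by proper subsets.
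It is an \emph{$\w$-cover} if every finite subset of the space lies in one of its
members, and a \emph{$\gamma$-cover} if it is infinite and every point lies in all
but finitely many of its members.
The symbols $\mathrm{O}$, $\Omega$ and $\Gamma$ stand for the open covers, open
$\w$-covers and open $\gamma$-covers, and $\Gamma_{\mathrm{Bor}}$ stands for the
countable Borel $\gamma$-covers.
A space satisfies $\sone(\mathcal A,\mathcal B)$ if, whenever $\cU_0,\cU_1,\dotsc$
are covers of it of type $\mathcal A$, one can choose $U_n\in\cU_n$ so that
$\{U_n:n\in\w\}$ is a cover of type $\mathcal B$.
The second row of the Scheepers diagram is
\[
\sone(\Gamma,\Gamma)\longrightarrow\sgw\longrightarrow\sone(\Gamma,\mathrm O).
\]

A \emph{set of reals} is a space that embeds in the Cantor space $\Pof(\w)$.
We split $\Pof(\w)$ into the family $\Fin$ of finite sets and the family $\roth$ of
infinite sets, and write $x(0)<x(1)<\dotsb$ for the elements of $x\in\roth$.
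For $a,b\in\w^\w$, the relation $a\le^* b$ means that $a(n)\le b(n)$ for all but
finitely many $n$.
The least sizes of an unbounded and of a cofinal subset of $(\w^\w,\le^*)$ are $\fb$
and $\fd$, respectively. The cardinal $\fb$ is regular, and $\fb\le\fd$.

An unbounded set $X=\{x_\alpha:\alpha<\fb\}\sub\roth$ that is $\le^*$-increasing in
$\alpha$ is called a \emph{$\fb$-scale}, and $X\cup\Fin$ is then a
\emph{$\fb$-scale set}.
Bartoszy\'nski and Shelah~\cite{BS} used these sets as $\mathsf{ZFC}$ examples of
Hurewicz sets that are not $\sigma$-compact.
Their study led to the following question.

\begin{prob}[{Bartoszy\'nski--Tsaban~\cite[Problem~15(2)]{BT}}]\label{prb}
Is $\sone(\Gamma,\mathrm O)$ satisfied by every finite power of a $\fb$-scale set?
\end{prob}

Pawlikowski, Szewczak and Zdomskyy~\cite{PSZ} obtained a positive answer from a
theorem about the wider class of $\kappa$-fin-unbounded sets
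(Definition~\ref{def}).

\begin{mainthm}[{\cite[Theorem~2.2]{PSZ}}]
Suppose that $\kappa\le\fd$ is an infinite regular cardinal, $X$ is
$\kappa$-fin-unbounded, $k\in\w$, and $Y$ is a set of reals satisfying $\sbgg$.
Then $(X\cup\Fin)^k\times Y$ satisfies $\sgw$, whether $X\cup\Fin$ carries the
Michael topology or the standard one.
\end{mainthm}

The proof in~\cite{PSZ} rests on a lemma of Szewczak and
W{\l}udecka~\cite[Lemma~3.2]{SW}, who developed methods of Miller, Tsaban and
Zdomskyy~\cite[Theorem~7.1]{MTZ}.
That lemma attaches to a $\gamma$-cover a sequence of intervals, both ends of which
depend on a point of $Y$.
It is applied to $2^k$ subproducts, after the cover has been modified for each of
them, and the resulting intervals are then synchronized.

We show that all of this can be omitted.
Given a finite set $H\sub X$, we use the $n$th cover to capture the finite set
$(H\cup\Pof(n))^k\times\{y\}$.
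An open set containing this finite set still contains it when the coordinates from
$\Pof(n)$ are altered above some number $r$.
Thus the relevant interval is $[n,r)$.
Its left end does not depend on $y$, and all $k$ coordinates are handled at once.

The other ingredients are known.
Passing from neighborhoods of $\Pof(n)$ to omitted intervals is due to Galvin and
Miller~\cite[Lemma~1.2]{GM}, and bounding the dependence on $y$ by means of Borel
maps follows~\cite{MTZ,SW}.
The choice of one selection for all finite subsets of a small set, and the recursion
of length $\w$, are taken from~\cite[Lemmas~2.9 and~2.8]{PSZ}.
We prove these steps in the form in which we use them.

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:scales} derives the answer to Problem~\ref{prb}, and
Section~\ref{sec:gamma} reproves the theorem of~\cite{PSZ} on $\gamma$-sets.

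\section{Products with $\kappa$-fin-unbounded scale sets}\label{sec:main}

We write $[n,r):=\{i\in\w:n\le i<r\}$, and $\Pof(n)$ for the family of subsets of
$[0,n)$.
The \emph{intervals of} $d\in\roth$ are the sets $[d(i),d(i+1))$.
A set \emph{omits} an interval if it is disjoint from it.

\begin{defn}[{\cite[Definition~2.1]{PSZ}}]\label{def}
For an infinite cardinal $\kappa$, a set $X\sub\roth$ of size at least $\kappa$ is
\emph{$\kappa$-fin-unbounded} if every $d\in\roth$ admits a set $S\sub X$ of size
less than $\kappa$ with this property: the union of any finitely many members of
$X\sm S$ omits infinitely many intervals of $d$.
\end{defn}

The \emph{Michael topology} is obtained from the standard topology of $\Pof(\w)$ by
isolating every point of $\roth$. A subscript $\mathrm M$ indicates its use.

\begin{thm}\label{thm:main}
Suppose that $\kappa\le\fd$ is an infinite regular cardinal, $X$ is
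$\kappa$-fin-unbounded, $k\in\w$, and $Y$ is a set of reals satisfying $\sbgg$.
Then the following spaces satisfy $\sgw$:
\begin{enumerate}
\item $(X\cup\Fin)_{\mathrm M}^k\times Y$;
\item $(X\cup\Fin)^k\times Y$.
\end{enumerate}
\end{thm}

The hypothesis on $Y$ enters through a theorem of Scheepers and
Tsaban~\cite[Theorem~1]{ST}: \emph{a set of reals $Y$ satisfies $\sbgg$ if and only
if the image of every Borel map $Y\to\w^\w$ is $\le^*$-bounded.}

The proof needs some notation and two lemmas.
Fix $X\sub\roth$, $k\in\w$ and a set of reals $Y$, and put
$Z:=(X\cup\Fin)_{\mathrm M}$.
For a finite set $H\sub X$ and $n,r\in\w$, let
\[
B_H(n,r):=H\cup\{x\in Z: x\cap[n,r)=\emptyset\}.
\]
These sets decrease as $r$ grows.
For $U\sub Z^k\times Y$ and $D\sub Z$, let $U[D]$ be the largest open set $W\sub Y$
with $D^k\times W\sub U$, that is, the union of all such open sets.

\begin{lem}\label{lem:tube}
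Let $U\sub Z^k\times Y$ be open, $H\sub X$ be finite, $n\in\w$ and $y\in Y$.
If $(H\cup\Pof(n))^k\times\{y\}\sub U$, then $y\in U[B_H(n,r)]$ for all sufficiently
large $r$.
\end{lem}

\begin{proof}
For $r\ge n$, put $V_r(a):=\{a\}$ if $a\in H$, and
$V_r(a):=\{x\in Z:x\cap[0,r)=a\}$ if $a\in\Pof(n)$.
The sets $V_r(a)$ form a decreasing neighborhood base at $a$ in $Z$, and
$B_H(n,r)=\bigcup_{a\in H\cup\Pof(n)}V_r(a)$.
There are only finitely many tuples $(a_i)_{i<k}$ in $(H\cup\Pof(n))^k$.
So there is an open set $W\ni y$ such that, for all large $r$, we have
$\prod_{i<k}V_r(a_i)\times W\sub U$ for all these tuples.
This says that $B_H(n,r)^k\times W\sub U$.
\end{proof}

\begin{lem}\label{lem:select}
Assume that $Y$ satisfies $\sbgg$.
Let $A\sub X$ have size less than $\fd$, and let $\cU_0,\cU_1,\dotsc$ be open
$\gamma$-covers of $Z^k\times Y$.
There are sets $U_n\in\cU_n$ and, for each finite $H\sub A$, a set $d_H\in\roth$
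such that every $y\in Y$ satisfies
\begin{equation}\label{eq}\tag{$*$}
B_H\bigl(d_H(i),d_H(i+1)\bigr)^k\times\{y\}\sub U_{d_H(i)}
\quad\text{for all but finitely many }i.
\end{equation}
\end{lem}

\begin{proof}
Take distinct sets $U_{n,0},U_{n,1},\dotsc\in\cU_n$ for each $n$.
Below, $H$ ranges over the finite subsets of $A$.
For any $n$ and $y$, the finite set $(H\cup\Pof(n))^k\times\{y\}$ is contained in
$U_{n,m}$ for all but finitely many $m$.
By Lemma~\ref{lem:tube}, we may define $\varphi_H\colon Y\to\w^\w$ by
\[
\varphi_H(y)(n):=\min\Bigl\{\,l: y\in\bigcap_{m\ge l}\ \bigcup_{r\in\w}
U_{n,m}[B_H(n,r)]\,\Bigr\}.
\]
The sets $U_{n,m}[B_H(n,r)]$ are open, so $\varphi_H$ is Borel.
Let $b_H$ bound its image.
There are fewer than $\fd$ functions $b_H$, so there is $g\in\w^\w$ for which all the
sets
\[
N_H:=\{n:b_H(n)\le g(n)\}
\]
are infinite. Select $U_n:=U_{n,g(n)}$.

Next, define $\psi_H\colon Y\to\w^\w$ by
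\[
\psi_H(y)(n):=\min\{r:y\in U_n[B_H(n,r)]\},\qquad\text{where }\min\emptyset:=0.
\]
This map is Borel for the same reason. Let $c_H$ bound its image.
Choose an infinite set $d_H\sub N_H$ so sparse that $c_H(d_H(i))\le d_H(i+1)$ for
all $i$.

Fix $y\in Y$. For all but finitely many $i$, the number $n:=d_H(i)$ satisfies
\[
\varphi_H(y)(n)\le b_H(n)\le g(n)
\quad\text{and}\quad
\psi_H(y)(n)\le c_H(n)\le d_H(i+1).
\]
By the first chain of inequalities, $y\in U_n[B_H(n,r)]$ for some $r$.
By the second, the least such $r$ is at most $d_H(i+1)$.
Hence $B_H(n,d_H(i+1))^k\times\{y\}\sub U_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Index the given $\gamma$-covers as $\cU^j_n$, where $j,n\in\w$.
We recursively construct pairwise disjoint sets $S_0,S_1,\dotsc\sub X$ of size less
than $\kappa$.
At stage $j$, apply Lemma~\ref{lem:select} to $A_j:=\bigcup_{l<j}S_l$ and the covers
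$\cU^j_0,\cU^j_1,\dotsc$.
It yields sets $U^j_n\in\cU^j_n$, and $d^j_H\in\roth$ for finite $H\sub A_j$.
Let $S^j_H$ be the set that Definition~\ref{def} provides for $d^j_H$, and put
\[
S_j:=\bigcup\{S^j_H:H\sub A_j\text{ is finite}\}\sm A_j .
\]
The regularity of $\kappa$ gives $|S_j|<\kappa$.

To see that $\{U^j_n:j,n\in\w\}$ is an $\w$-cover, take finite sets $F\sub Z$ and
$G\sub Y$.
As the sets $S_j$ are pairwise disjoint, $F\cap S_j=\emptyset$ for some $j$.
Put $H:=F\cap A_j$ and $d:=d^j_H$.
Since $S^j_H\sub A_j\cup S_j$, the set $F\sm H$ is disjoint from $S^j_H$.
So the union of its infinite members omits infinitely many intervals of $d$, while
its finite members meet only finitely many intervals.
Therefore $F\sub B_H(d(i),d(i+1))$ for infinitely many $i$.
By~\eqref{eq}, applied to each $y\in G$, every large enough such $i$ satisfies
$F^k\times G\sub U^j_{d(i)}$.

(2) An open $\gamma$-cover of $(X\cup\Fin)^k\times Y$ is also an open
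$\gamma$-cover of $Z^k\times Y$, so (1) applies to it.
\end{proof}

\section{Application to finite powers of $\fb$-scale sets}\label{sec:scales}

To answer Problem~\ref{prb}, it remains to check that Theorem~\ref{thm:main} covers
$\fb$-scales. We include the counting argument, which is a special case
of~\cite[Propositions~3.2 and~3.3]{PSZ}.

\begin{prop}\label{prp}
Every $\fb$-scale $X=\{x_\alpha:\alpha<\fb\}$ is $\fb$-fin-unbounded.
\end{prop}

\begin{proof}
Being unbounded, $X$ has size $\fb$.
Given $d\in\roth$, choose $\alpha<\fb$ such that $J:=\{n:d(n^2)<x_\alpha(n)\}$ is
infinite, and put $S:=\{x_\beta:\beta<\alpha\}$.
Let $F\sub X\sm S$ be finite.
For all large $n\in J$, each $x\in F$ satisfies $x(n)\ge x_\alpha(n)>d(n^2)$, and so
has at most $n$ elements below $d(n^2)$.
Then $\bigcup F$ omits at least $n^2-n|F|$ of the first $n^2$ intervals of $d$.
These numbers tend to infinity.
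\end{proof}

\begin{cor}[\cite{PSZ}]
Every finite power of a $\fb$-scale set satisfies $\sgw$, and hence
$\sone(\Gamma,\mathrm O)$.
\end{cor}

\begin{proof}
Use Proposition~\ref{prp} and Theorem~\ref{thm:main}, with $\kappa=\fb$ and a
one-point set $Y$.
\end{proof}

\section{Products with $\gamma$-sets}\label{sec:gamma}

A set of reals $Y$ is a \emph{$\gamma$-set} if each of its open $\w$-covers contains
a $\gamma$-cover.
Gerlits and Nagy~\cite[Theorem~2 and its proof]{GN} showed that $Y$ then has the
following property.
\emph{If $\mathcal W_0,\mathcal W_1,\dotsc$ are families of open subsets of $Y$, and
for each $n$ every finite subset of $Y$ lies in a member of $\mathcal W_n$, then there
are $W_n\in\mathcal W_n$ such that each $y\in Y$ belongs to $W_n$ for all but
finitely many $n$.}

We write $\Omctbl$ for the countable open $\w$-covers, and $\covM$ for the least
number of meager sets covering $\w^\w$.

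\begin{thm}[{\cite[Theorem~4.1]{PSZ}}]\label{thm:gamma}
Suppose that $\kappa\le\covM$ is an infinite regular cardinal, $X$ is
$\kappa$-fin-unbounded, $k\in\w$, and $Y$ is a $\gamma$-set. Then:
\begin{enumerate}
\item $(X\cup\Fin)_{\mathrm M}^k\times Y$ satisfies $\sone(\Omctbl,\Omega)$;
\item $(X\cup\Fin)^k\times Y$ satisfies $\sone(\Omega,\Omega)$.
\end{enumerate}
\end{thm}

Only Lemma~\ref{lem:select} has to be replaced. We keep the notation of
Section~\ref{sec:main}.

\begin{lem}\label{lem:gamma}
The conclusion of Lemma~\ref{lem:select} holds if $Y$ is a $\gamma$-set,
$A\sub X$ has size less than $\covM$, and $\cU_0,\cU_1,\dotsc$ are countable open
$\w$-covers of $Z^k\times Y$.
\end{lem}

\begin{proof}
Write $\cU_n=\{U_{n,m}:m\in\w\}$, and let $H\sub A$ be finite.
For each $n$ and each finite $G\sub Y$, some $U_{n,m}$ contains
$(H\cup\Pof(n))^k\times G$.
By Lemma~\ref{lem:tube}, $G\sub U_{n,m}[B_H(n,r)]$ for some $r$.
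Applying the Gerlits--Nagy theorem to the families
$\{U_{n,m}[B_H(n,r)]:m,r\in\w\}$, we obtain $b_H,c_H\in\w^\w$ such that each
$y\in Y$ belongs to $U_{n,b_H(n)}[B_H(n,c_H(n))]$ for all but finitely many $n$.

The functions that agree with $b_H$ infinitely often form a comeager set, and there
are fewer than $\covM$ sets $H$.
So there is $g\in\w^\w$ for which all the sets $N_H:=\{n:b_H(n)=g(n)\}$ are infinite.
Put $U_n:=U_{n,g(n)}$, and choose infinite sets $d_H\sub N_H$ with
$c_H(d_H(i))\le d_H(i+1)$ for all $i$. Then~\eqref{eq} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
(1) Repeat the proof of Theorem~\ref{thm:main}(1), with Lemma~\ref{lem:gamma} in
place of Lemma~\ref{lem:select}.

(2) Every open $\w$-cover of the second countable space $(X\cup\Fin)^k\times Y$
contains a countable $\w$-cover.
Its members are open in $Z^k\times Y$, so (1) applies.
\end{proof}

\section{Comments}

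\subsection{The hypotheses}
The proof of Theorem~\ref{thm:main} works for any topological space $Y$ whose Borel
images in $\w^\w$ are bounded.
It needs no metrizability or separation axiom for $Y$, and it does not use the
inequality $|X|\ge\kappa$.
The bound $\kappa\le\fd$ is used only to choose $g$, and the regularity of $\kappa$
only to keep the sets $S_j$ small.

\subsection{The order of the two selections}
In~\cite{PSZ}, a $\gamma$-cover of $(H\cup\Fin)^k\times Y$ is first extracted from the
given covers, and intervals are then found for it as for an arbitrary $\gamma$-cover.
At that stage, the part of $\Fin$ captured by its $n$th member depends on $y$, and
this is what calls for~\cite[Lemma~3.2]{SW}.
In Lemma~\ref{lem:select}, the set $\Pof(n)$ is prescribed before $U_n$ is selected.
This costs nothing, because it only replaces one finite set by a larger one.

\begin{thebibliography}{9}

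\bibitem{BS} T.~Bartoszy\'nski, S.~Shelah,
\emph{Continuous images of sets of reals},
Topology Appl. \textbf{116} (2001), 243--253.

\bibitem{BT} T.~Bartoszy\'nski, B.~Tsaban,
\emph{Hereditary topological diagonalizations and the Menger--Hurewicz Conjectures},
Proc. Amer. Math. Soc. \textbf{134} (2006), 605--615.

\bibitem{GM} F.~Galvin, A.~W.~Miller,
\emph{$\gamma$-sets and other singular sets of real numbers},
Topology Appl. \textbf{17} (1984), 145--155.

\bibitem{GN} J.~Gerlits, Zs.~Nagy,
\emph{Some properties of $C(X)$, I},
Topology Appl. \textbf{14} (1982), 151--161.

\bibitem{MTZ} A.~W.~Miller, B.~Tsaban, L.~Zdomskyy,
\emph{Selective covering properties of product spaces, II: $\gamma$ spaces},
Trans. Amer. Math. Soc. \textbf{368} (2016), 2865--2889.

\bibitem{PSZ} M.~Pawlikowski, P.~Szewczak, L.~Zdomskyy,
\emph{Scales, products and the second row of the Scheepers diagram},
arXiv:2503.18615.

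\bibitem{ST} M.~Scheepers, B.~Tsaban,
\emph{The combinatorics of Borel covers},
Topology Appl. \textbf{121} (2002), 357--382.

\bibitem{SW} P.~Szewczak, M.~W{\l}udecka,
\emph{Unbounded towers and products},
Ann. Pure Appl. Logic \textbf{172} (2021), 102900; arXiv:1912.02528.

\end{thebibliography}

\end{document}
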